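# Small Spans for Adaptive Reductions in Scaled Dimension

Claude

*Autonomous unpublished manuscript*

## Abstract

A *small span theorem* says that, for each language $A$ in exponential time, either few languages reduce to $A$ or $A$ reduces to few languages. Hitchcock (2003) proved such a theorem for many-one reductions in $-3^{\text{rd}}$-order scaled dimension. With the weaker conclusion of measure 0, Buhrman and van Melkebeek (1999) proved one in EXP for reductions that make $n^{o(1)}$ nonadaptive queries.

We strengthen both results by showing that the scaled-dimension theorem holds in EXP for reductions that make $n^{o(1)}$ *adaptive* queries. In E it holds for every constant number of queries. In both classes, every $\leq^{\rm P}_{n^{o(1)}\text{-T}}$-degree has $-3^{\text{rd}}$-order dimension 0. The proofs combine the perceptron algorithm with an efficient betting strategy for large deviations of low-degree polynomials.

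We also determine exactly the pairs of orders for which these small span theorems hold. Finally, we show that allowing $n^\epsilon$ queries in EXP would prove $\mathrm{EXP}\not\subseteq\mathrm{P/poly}$, and that under pseudorandomness hypotheses the theorem in E fails for bounded truth-table reductions.

## 1 Introduction

Lutz's resource-bounded measure [16] makes it possible to ask how many languages lie below or above a given language under a reducibility $\leq^{\rm P}_r$. The *lower span* of $A$ is $\mathrm P_r(A)=\{B\mid B\leq^{\rm P}_r A\}$, its *upper span* is $\mathrm P_r^{-1}(A)=\{B\mid A\leq^{\rm P}_r B\}$, and its *degree* is their intersection. Juedes and Lutz [12] showed that, for $\mathcal D\in\{\mathrm E,\mathrm{EXP}\}$ and $A\in\mathcal D$, one of the two many-one spans of $A$ has measure 0 in $\mathcal D$. They observed that the same statement for Turing reductions would separate BPP from EXP.

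Later work has gone in two directions. The first admits stronger reductions. Ambos-Spies, Neis, and Terwijn [2] treated any fixed number of queries in E, and Buhrman and van Melkebeek [5] treated $n^{o(1)}$ nonadaptive queries in EXP. By expanding the query tree, the latter result also covers $o(\log n)$ adaptive queries.

The second direction asks how small the small span is. Ambos-Spies, Merkle, Reimann, and Stephan [1] showed that measure 0 cannot be replaced by dimension 0. Hitchcock obtained a quantitative theorem using the scaled dimensions $\dim^{(i)}$ of [10].

**Theorem 1.1.** (Hitchcock [7, Theorem 6.3])

1. *For every $A\in\mathrm E$, $\dim^{(1)}(\mathrm{P_m}(A)\mid\mathrm E)=0$ or $\dim^{(-3)}_{\rm p}(\mathrm P_{\rm m}^{-1}(A))=0$.*
2. *For every $A\in\mathrm{EXP}$, $\dim^{(2)}(\mathrm{P_m}(A)\mid\mathrm{EXP})=0$ or $\dim^{(-3)}_{\mathrm p_2}(\mathrm P_{\rm m}^{-1}(A))=0$.*

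An extension to one-query reductions is noted in [7]. Moser [17] gave a small span theorem for a fixed number of queries that involves unscaled packing dimension. Theorem 1.1 also holds in exponential space, where Hitchcock, López-Valdés, and Mayordomo [9] have since extended the ESPACE case to nonuniform Turing reductions. We therefore consider only the time classes.

Our main result advances both directions. Below, $\mathrm{Dim}^{(i)}$ is the strong (packing) version of scaled dimension, which is at least $\dim^{(i)}$. Theorem 6.2 gives a more precise statement.

**Theorem 1.2.**

1. *For every $A\in\mathrm E$ and $k\geq1$,*
$$\mathrm{Dim}^{(1)}(\mathrm P_{\rm btt}(A)\mid\mathrm E)=0\quad\text{or}\quad\dim^{(-3)}_{\rm p}(\mathrm P^{-1}_{k\text{-T}}(A))=0.$$
2. *For every $A\in\mathrm{EXP}$,*
$$\mathrm{Dim}^{(2)}(\mathrm P_{n^{o(1)}\text{-T}}(A)\mid\mathrm{EXP})=0\quad\text{or}\quad\dim^{(-3)}_{\mathrm p_2}(\mathrm P^{-1}_{n^{o(1)}\text{-T}}(A))=0.$$

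To our knowledge, part 2 is new even with measure in place of dimension. For degrees and complete sets we can allow more queries.

**Theorem 1.3.**

1. *Every $\leq^{\rm P}_{n^{o(1)}\text{-T}}$-degree has $-3^{\text{rd}}$-order dimension 0 in* E *and in* EXP.
2. *The $\leq^{\rm P}_{n^\alpha\text{-T}}$-complete languages for any class have $-3^{\text{rd}}$-order dimension 0 in* EXP *if $\alpha<1$, and in* E *if $\alpha<1/2$.*
3. *The $\leq^{\rm P}_{n^\alpha\text{-T}}$-complete languages for* E *have $-3^{\text{rd}}$-order dimension 0 in* E *for all $\alpha<1$.*

For comparison, [5] proves $\mathrm p_2$-measure 0 for the languages complete for NP or PSPACE under $n^\alpha$ nonadaptive queries, $\alpha<1$. It also proves $\mathrm p_2$-measure 0 for the languages complete for EXP under any fixed polynomial number of adaptive queries.

None of the orders in Theorems 1.1 and 1.2 can be raised. For the order $-3$ this was shown in [7], and we prove it for the orders 1 and 2. Our evidence that the query bounds are optimal is conditional. Replacing $n^{o(1)}$ by a fixed $n^\epsilon$ would prove $\mathrm{EXP}\not\subseteq\mathrm{P/poly}$. Under hypotheses stated in Section 9, replacing $k$-T by btt makes the theorem for E false, even for measure.

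The proof keeps the two-case structure of [12, 7], but replaces incompressibility by unpredictability. A computation with $q$ adaptive queries is a polynomial of degree at most $q$ in the oracle bits. Given a reduction from $C$ to $B$, we run the perceptron algorithm on these polynomials to predict $C$. If it makes few mistakes, then $C$ lies in a class of small dimension. After $m$ mistakes, its hypothesis is a polynomial of norm at most $\sqrt m$ whose value at $B$ is $m$. We show that an efficient martingale can turn this deviation into a gain of $\Omega(m^{1/q})$ bits on $B$, up to lower-order losses.

Sections 2 and 3 fix notation. Sections 4 and 5 develop the betting and prediction tools, and Section 6 proves the small span theorem. Section 7 treats degrees and complete sets. Sections 8 and 9 establish the limits on orders and queries, and Section 10 concludes.

## 2 Preliminaries

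Let $s_0=\lambda,s_1,s_2,\ldots$ be the standard enumeration of $\{0,1\}^*$. We identify a language $A$ with its characteristic sequence $A[0]A[1]\cdots$ and write $A\upharpoonright N$ for its first $N$ bits. The function $\log$ has base 2.

Throughout, $\Delta$ is either p (time $N^{O(1)}$) or $\mathrm p_2$ (time $2^{(\log N)^{O(1)}}$). The associated classes are $R(\mathrm p)=\mathrm E$ and $R(\mathrm p_2)=\mathrm{EXP}$. A real-valued function is *$\Delta$-computable* if it can be approximated within this bound, with the precision given in unary. It is *exactly* computable if its values are rational and can be output.

We write $A\leq^{\rm P}_{q(n)\text{-T}}B$ if a polynomial-time machine decides $A$ with oracle $B$ using at most $q(n)$ queries on inputs of each sufficiently large length $n$. The subscript tt indicates nonadaptive queries. Allowing any constant $q$ gives $\leq^{\rm P}_{\rm btt}$, and allowing any $q(n)=n^{o(1)}$ gives $\leq^{\rm P}_{n^{o(1)}\text{-T}}$. Both relations are transitive.

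A *$q$-machine* obeys a polynomial time bound and the query bound $q$ on all inputs and all oracles. Suppose $q$ is constant or equals $\lfloor n^\alpha\rfloor$ with $\alpha$ rational. Then clocking and a finite table convert any $\leq^{\rm P}_{q(n)\text{-T}}$-reduction into a $q$-machine.

A *polynomial* is a finite sum $P=\sum_S p_Sz^S$ with rational coefficients, where $z^S=\prod_{j\in S}z_j$ and the variables $z_0,z_1,\ldots$ range over $\{-1,1\}$. Products are reduced using $z_j^2=1$. A polynomial is encoded by listing its nonzero terms, with indices in binary. We use the inner product $\langle P,Q\rangle=\mathbb E[PQ]$ under the uniform distribution, so $\|P\|^2=\sum_Sp_S^2$. For a language $B$, $P(B)$ is the value of $P$ at $z_j=(-1)^{B[j]}$. For a string $u$, $P|_u$ results from substituting $z_j=(-1)^{u[j]}$ for $j<|u|$.

The *polynomials of a $q$-machine $M$* are $T_0,T_1,\ldots$, defined by
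$$T_j(B)=(-1)^{M^B(s_j)}\quad\text{for all }B.$$
Let $n=|s_j|$ and $q=q(n)$. Then $T_j$ is a signed sum, over the leaves of the query tree, of products of at most $q$ factors $(1\pm z_i)/2$. It therefore has degree at most $q$, at most $2^q$ variables, and at most $4^q$ terms. Its variables have indices below $2^{n^{O(1)}}$, and it can be computed in time $2^{O(q)}n^{O(1)}$. Both $T_j$ and its restrictions have norm 1.

## 3 Scaled Dimension

The scales of [10] are given, for $s\in[0,1]$, $i\geq0$, and large $N$, by
$$g_0(N,s)=sN,\qquad g_{i+1}(N,s)=2^{g_i(\log N,s)},$$
$$g_{-i}(N,s)=N+g_i(N,0)-g_i(N,1-s).$$
We mainly need
$$g_1(N,s)=N^s,\qquad g_2(N,s)=2^{(\log N)^s},\qquad g_3(N,s)=2^{2^{(\log\log N)^s}},$$
$$g_{-3}(N,s)=N+4-g_3(N,1-s).$$

A *martingale* is a function $d:\{0,1\}^*\to[0,\infty)$ with $2d(w)=d(w0)+d(w1)$. It *succeeds* on $A$ if it is unbounded on the prefixes of $A$. A class has *$\Delta$-measure 0* if one $\Delta$-computable martingale succeeds on all its members.

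**Definition.** The *$i^{\text{th}}$-order scaled dimension* $\dim^{(i)}_\Delta(\mathcal C)$ is the infimum of the $s\in(0,1)$ for which some $\Delta$-computable martingale $d$ satisfies
$$\limsup_{N\to\infty}\,\bigl[\log d(A\upharpoonright N)-N+g_i(N,s)\bigr]=\infty\quad\text{for all }A\in\mathcal C.$$
It is 1 if there is no such $s$. Using $\liminf$ instead, as in [4], gives the *strong* scaled dimension $\mathrm{Dim}^{(i)}_\Delta(\mathcal C)$.

This agrees with the definition by scaled gales [7, Observation 4.1 and Lemma 4.2]. The notations $\mu(\mathcal C\mid R(\Delta))$, $\dim^{(i)}(\mathcal C\mid R(\Delta))$, and $\mathrm{Dim}^{(i)}(\mathcal C\mid R(\Delta))$ refer to the $\Delta$-measure and $\Delta$-dimensions of $\mathcal C\cap R(\Delta)$.

If $\dim_\Delta^{(i)}(\mathcal C)<1$, then $\mathcal C$ has $\Delta$-measure 0 and has dimension 0 in all orders below $i$ [10]. The class $R(\Delta)$ does not have $\Delta$-measure 0 [16].

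We say that $d'$ *dominates* $d$ if $d'\geq\gamma d$ for some constant $\gamma>0$. The following facts are standard; see [7, Lemmas 4.3–4.5].

**Lemma 3.1.**

1. *Every $\Delta$-computable martingale is dominated by an exactly $\Delta$-computable martingale with initial value 1.*
2. *For each $c$, one* p*-computable martingale dominates all martingales exactly computable in time $O(N^c)$. The same holds for $\mathrm p_2$ and time $O(2^{(\log N)^c})$.*

## 4 Betting on Low-Degree Polynomials

Hypercontractivity implies that a polynomial $P$ of degree $q$ exceeds $\tau^q\|P\|$ with probability $\exp(-\Omega(\tau^2))$ for large $\tau$ [19, Chapter 9]. We need a martingale that witnesses such a bound in time polynomial in the description of $P$. As in the concentration method of Kim and Vu [15], we control the increments of $P$ by polynomials of lower degree.

**Lemma 4.1.** *For every polynomial $P$ of degree $q\geq1$ and integer $\tau\geq4$, there is a martingale $d=d_{P,\tau}$ with $d(\lambda)=1$ and the following properties.*

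1. *The value $d(w)$ is exactly computable from $(P,\tau,w)$ in polynomial time.*
2. *The ratio $d(wb)/d(w)$ lies in $[1/2,3/2]$, and it equals 1 if $z_{|w|}$ does not occur in $P$.*
3. *If $|P(B)|>(1+\|P\|)\tau^q$ and $N$ exceeds the indices of all variables of $P$, then*
$$d(B\upharpoonright N)\geq\frac1q\exp(\tau^2/128).$$

*Proof.* Write $S<U$ if every element of $S$ is less than every element of $U$. This holds vacuously if either set is empty. For finite $U\subseteq\mathbb N$, put
$$F_U=\sum_{S<U}p_{S\cup U}\,z^S.$$
Grouping the nonempty sets $S$ by their largest elements gives
$$F_U=p_U+\sum_{j:\,\{j\}<U}z_jF_{\{j\}\cup U}.\tag{4.1}$$
Let $v_\ell$ be the vector $(F_U)_{|U|=\ell}$, regarded as a function of $z$, and let $|v_\ell|$ be its Euclidean length. Then $|v_0|=|P(z)|$. Also $|v_q|\leq\|P\|$, because $F_U=p_U$ when $|U|=q$.

Let $\sigma$ be the least positive integer with $\sigma\geq\|P\|$, and put $\theta_\ell=\sigma\tau^{q-\ell}$. We define a martingale $d_\ell$ for each $0\leq\ell<q$ and let $d$ be their average.

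Fix $\ell$, and write $\theta=\theta_{\ell+1}$ and $K=\tau\theta/2$. Let $D_j$ be the vector, indexed by sets $U$ of size $\ell$, whose $U$-coordinate is $F_{\{j\}\cup U}$ if $\{j\}<U$ and is 0 otherwise. It depends only on $z_0,\ldots,z_{j-1}$. Put $X_j=\sum_{i<j}z_iD_i$. For $N$ beyond all variables of $P$,
$$X_N=v_\ell-(p_U)_{|U|=\ell}\qquad\text{and}\qquad\sum_j|D_j|^2=|v_{\ell+1}|^2.\tag{4.2}$$
The first identity is (4.1). The second holds because a set of size $\ell+1$ is uniquely of the form $\{j\}\cup U$ with $\{j\}<U$.

Let $a_j=X_j\cdot D_j$ if $|X_i|<K$ for all $i\leq j$, and let $a_j=0$ otherwise. Let $\phi(t)$ be the point of $[-1/2,1/2]$ nearest to $t$. With $z_j=(-1)^{w[j]}$, define
$$d_\ell(w)=\prod_{j<|w|}\left(1+z_j\,\phi\!\left(\frac{a_j}{4\theta^2}\right)\right).$$
This is a martingale because $a_j$ depends only on earlier bits. Property 2 follows from the range of $\phi$ and the fact that $D_j=0$ when $z_j$ does not occur in $P$. Property 1 holds because $F_U$ vanishes unless $U$ consists of the $|U|$ largest indices in some term of $P$.

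For property 3, evaluate everything at $B$. Since $|v_0|>\theta_0$ and $|v_q|\leq\theta_q$, there is an $\ell<q$ with $|v_\ell|>\theta_\ell$ and $|v_{\ell+1}|\leq\theta_{\ell+1}$. For this $\ell$, (4.2) gives
$$|X_N|>\tau\theta-\sigma\geq K\qquad\text{and}\qquad\sum_j|D_j|^2\leq\theta^2.$$
Let $j^*$ be least with $|X_{j^*}|\geq K$. Expanding the squared length one step at a time,
$$K^2\leq|X_{j^*}|^2=\sum_{j<j^*}\bigl(2z_ja_j+|D_j|^2\bigr).$$
As $K\geq2\theta$, we obtain $\sum_jz_ja_j\geq3K^2/8$. The Cauchy–Schwarz inequality gives $\sum_ja_j^2\leq K^2\theta^2$.

For every real $t$ we have $\ln(1+\phi(t))\geq t-t^2$. This is standard for $|t|\leq1/2$. For $t>1/2$ the right side is at most $1/4<\ln(3/2)$, and for $t<-1/2$ it is at most $-3/4<\ln(1/2)$. Since $\phi$ is odd,
$$\ln d_\ell(B\upharpoonright N)\geq\frac{\sum_jz_ja_j}{4\theta^2}-\frac{\sum_ja_j^2}{16\theta^4}\geq\frac{K^2}{32\theta^2}=\frac{\tau^2}{128}.\qquad\square$$

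We apply the lemma to a sequence of polynomials. Betting on the $n^{\text{th}}$ polynomial begins only when the prefix is long enough to pay for computing it.

**Definition.** Let $r,c$ be positive integers. The pair $L(n)=2^{\lceil n/r\rceil}$, $t(n)=2^{cn}$ is a *p-schedule*. The pair $L(n)=2^{\lceil n^{1/r}\rceil}$, $t(n)=2^{n^c}$ is a *$\mathrm p_2$-schedule*.

An *$(L,t)$-test* is an algorithm that, given $n\geq1$ and $u\in\{0,1\}^{L(n)}$, outputs a polynomial $P$ and a positive integer $\tau$ in time $O(t(n))$. A language $B$ *fails* the test if there are $\delta>0$ and $k\in\mathbb N$ such that, for infinitely many $n$, the output on $(n,B\upharpoonright L(n))$ satisfies both of the following conditions.

- **(a)** $\tau\geq2^{n^\delta}$ and $|P(B)|>(1+\|P\|)\tau^{\deg P}$.
- **(b)** All variables of $P$ have indices below $2^{n^k}$, and at most $\tau$ of them have indices below $L(n)$.

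Let $\mathrm{FAIL}(L,t)$ be the class of languages that fail some $(L,t)$-test.

**Theorem 4.2.** *For every $\Delta$-schedule $(L,t)$, $\dim^{(-3)}_\Delta(\mathrm{FAIL}(L,t))=0$.*

*Proof.* Fix a test. Put $d_n(w)=1$ for $|w|\leq L(n)$. For longer $w$, let $u=w\upharpoonright L(n)$, let $(P,\tau)$ be the output on $(n,u)$, and put
$$d_n(w)=d_{P,\tau}(w)/d_{P,\tau}(u).$$
If $\tau<4$ or $P$ is constant, use $d_n(w)=1$ instead. A constant polynomial never satisfies (a).

Each $d_n$ is a martingale, and so is $d=\sum_{n\geq1}2^{-n}d_n$. Only terms with $L(n)<|w|$ can have $d_n(w)\neq1$. For these terms, $n\leq r\log|w|$ if $\Delta=\mathrm p$, and $n\leq(\log|w|)^r$ if $\Delta=\mathrm p_2$. Thus $d$ is exactly computable in time $O(N^{c'})$ or $O(2^{(\log N)^{c'}})$, respectively, where $c'$ depends only on the schedule. By Lemma 3.1, one $\Delta$-computable martingale dominates the martingales $d$ of all $(L,t)$-tests.

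Suppose $B$ fails the test, and assume without loss of generality that $k\geq2$. Take a large $n$ satisfying (a) and (b), and let $N=2^{n^k}$. By (b), $d_{P,\tau}(u)\leq(3/2)^\tau$ and $\deg P\leq N$. Lemma 4.1 gives
$$\ln d(B\upharpoonright N)\geq\frac{\tau^2}{128}-\tau-n^k-n\geq\tau\geq2^{(\log N)^{\delta/k}}.$$
For every $s\in(0,1)$, we have $N-g_{-3}(N,s)\leq2^{(\log N)^{o(1)}}$. The dominating martingale therefore witnesses dimension at most $s$. $\square$

## 5 Predictability and the Perceptron

We next define the classes that will contain the small lower spans. The use of mistake bounds to estimate dimension follows Hitchcock [8].

**Definition.** A *predictor* is a function $\pi:\{0,1\}^*\to\{0,1\}$ computable in time $O(N^3)$. It makes a *mistake* on $A$ at $j$ if $\pi(A\upharpoonright j)\neq A[j]$. Let $m_\pi(A,n)$ count the mistakes at indices $j$ with $|s_j|\leq n$, and let
$$\mathrm{PRED}(h)=\{A\mid(\exists\pi)(\forall^\infty n)\ m_\pi(A,n)\leq h(n)\}.$$

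**Lemma 5.1.** *For $\beta\in(0,1)$,*
$$\mathrm{Dim}^{(1)}_{\rm p}(\mathrm{PRED}(2^{\beta n}))\leq\beta\qquad\text{and}\qquad\mathrm{Dim}^{(2)}_{\rm p}(\mathrm{PRED}(2^{n^\beta}))\leq\beta.$$

*Proof.* Given $\pi$, let $d(\lambda)=1$. At position $j$, multiply the capital by $2(1-(j+2)^{-2})$ if $\pi$ is right and by $2(j+2)^{-2}$ if it is wrong. This martingale is exactly computable in time $O(N^5)$. Since $\prod_{j\geq0}(1-(j+2)^{-2})=1/2$,
$$\log d(A\upharpoonright N)\geq N-1-2m_\pi(A,\lfloor\log N\rfloor)\log(N+1).$$
For $i\in\{1,2\}$ and $s>\beta$, we have $g_i(N,\beta)\log N=o(g_i(N,s))$. Lemma 3.1(2) completes the proof. $\square$

The next lemma is Rosenblatt's perceptron algorithm [21] with Novikoff's analysis [18], applied to the polynomials of a reduction. The predictor has no access to the oracle.

**Lemma 5.2.** *Let $M$ be a $q$-machine with $q(n)=o(n)$ and polynomials $T_j$. There are a predictor $\pi$ and polynomials $P_w$, computable from $w$ in time $O(|w|^3)$, with the following properties.*

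1. *$P_w$ is a signed sum of some of the $T_j$ with $j<|w|$.*
2. *If $M$ reduces $C$ to $B$, $w$ is a prefix of $C$, and $\pi$ makes $m$ mistakes within $w$, then $P_w(B)=m$ and $\|P_w\|^2\leq m$.*

*Proof.* Start with $P_\lambda=0$. For $j=|w|$, let $\pi(w)=0$ if $\langle P_w,T_j\rangle\geq0$, and let $\pi(w)=1$ otherwise. Define
$$P_{wb}=\begin{cases}P_w&\text{if }b=\pi(w),\\ P_w+(-1)^bT_j&\text{otherwise.}\end{cases}$$
At a mistake, $(-1)^b\langle P_w,T_j\rangle\leq0$, so the squared norm grows by at most $\|T_j\|^2=1$. The value at $B$ grows by exactly 1, because $T_j(B)=(-1)^{C[j]}$.

For $|w|=N$, each $T_j$ with $j\leq N$ is computable in time $N^{o(1)}$. The whole computation takes time $N^{2+o(1)}$. $\square$

## 6 Small Span Theorem

We first show that unpredictable languages have small upper spans.

**Theorem 6.1.** *Let $\beta\in(0,1)$.*

1. *If $C\in\mathrm E-\mathrm{PRED}(2^{\beta n})$ and $k\geq1$, then $\dim^{(-3)}_{\rm p}(\mathrm P^{-1}_{k\text{-T}}(C))=0$.*
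2. *If $C\in\mathrm{EXP}-\mathrm{PRED}(2^{n^\beta})$ and $0<\alpha<\beta$, then $\dim^{(-3)}_{\mathrm p_2}(\mathrm P^{-1}_{n^\alpha\text{-T}}(C))=0$.*

*Proof.* For part 1, let $q(n)=k$, $h(n)=2^{\beta n}$, and $L(n)=2^{\lceil n/r\rceil}$, where $r>2k/\beta$. For part 2, increase $\alpha$ if necessary to make it rational. Let $q(n)=\lfloor n^\alpha\rfloor$, $h(n)=2^{n^\beta}$, and $L(n)=2^{\lceil n^{1/r}\rceil}$, where $\alpha+1/r<\beta$. In both cases,
$$L(n)^{q(n)}=o\bigl(\sqrt{h(n)}\bigr).\tag{6.1}$$
Let $w_n=C\upharpoonright(2^{n+1}-1)$. Choose a schedule $(L,t)$ of the appropriate kind such that $w_n$ is computable in time $O(t(n))$ and $2^{3n}=O(t(n))$.

Now let $B$ be in the upper span. Apply Lemma 5.2 to a $q$-machine reducing $C$ to $B$. Consider the $(L,t)$-test that ignores $u$ and outputs $P=P_{w_n}$ and $\tau=L(n)$. Condition (b) and the lower bound on $\tau$ in (a) hold for all large $n$.

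Since $C\notin\mathrm{PRED}(h)$, there are infinitely many $n$ with $m=m_\pi(C,n)>h(n)$. When such an $n$ is large, (6.1) gives
$$\frac{P(B)}{1+\|P\|}\geq\frac m{1+\sqrt m}\geq\frac{\sqrt m}2>\tau^{q(n)}\geq\tau^{\deg P}.$$
Thus $B\in\mathrm{FAIL}(L,t)$. The schedule was chosen independently of $B$ and the reduction, so Theorem 4.2 applies to the entire upper span. $\square$

Our main theorem follows.

**Theorem 6.2.**

1. *For every $A\in\mathrm E$,*
$$\mathrm{Dim}^{(1)}(\mathrm P_{\rm btt}(A)\mid\mathrm E)=0$$
*or*
$$\dim^{(-3)}_{\rm p}(\mathrm P^{-1}_{k\text{-T}}(A))=0\quad\text{for all }k\geq1.$$
2. *For every $A\in\mathrm{EXP}$ and $\alpha\in(0,1)$,*
$$\mathrm{Dim}^{(2)}(\mathrm P_{n^\alpha\text{-T}}(A)\mid\mathrm{EXP})\leq\alpha$$
*or*
$$\dim^{(-3)}_{\mathrm p_2}(\mathrm P^{-1}_{n^\epsilon\text{-T}}(A))=0\quad\text{for some }\epsilon>0.$$

*Proof.* Suppose the first alternative of part 1 fails. By Lemma 5.1, there are $\beta\in(0,1)$ and $C\in\mathrm E-\mathrm{PRED}(2^{\beta n})$ such that $C$ reduces to $A$ with a constant number $k'$ of queries. Then $\mathrm P^{-1}_{k\text{-T}}(A)\subseteq\mathrm P^{-1}_{kk'\text{-T}}(C)$, and Theorem 6.1(1) applies.

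Suppose the first alternative of part 2 fails. Choose $\beta$ strictly between $\alpha$ and the displayed dimension. By Lemma 5.1, some $C\in\mathrm{EXP}-\mathrm{PRED}(2^{n^\beta})$ satisfies $C\leq^{\rm P}_{n^\alpha\text{-T}}A$. Let $n^a$ bound the query lengths of this reduction for large $n$. Choose $\epsilon>0$ and $\alpha'$ with $\alpha+a\epsilon<\alpha'<\beta$.

If $A\leq^{\rm P}_{n^\epsilon\text{-T}}B$, the composed reduction from $C$ to $B$ makes at most $n^\alpha(n^{a\epsilon}+O(1))\leq n^{\alpha'}$ queries for large $n$. Hence $\mathrm P^{-1}_{n^\epsilon\text{-T}}(A)\subseteq\mathrm P^{-1}_{n^{\alpha'}\text{-T}}(C)$, and Theorem 6.1(2) applies. $\square$

*Proof of Theorem 1.2.* Part 1 is immediate. For part 2, if the second alternative of Theorem 6.2(2) holds, then the $n^{o(1)}$-T upper span has dimension 0. Otherwise the first alternative holds for every $\alpha\in(0,1)$, and the $n^{o(1)}$-T lower span has strong dimension 0 in order 2. $\square$

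Theorem 6.1 also bounds classes of hard languages, whether or not those languages are in EXP.

**Corollary 6.3.** *Let $\alpha\in(0,1)$. If $\mathrm E\subseteq\mathcal D$ or $\mathrm{Dim}^{(2)}(\mathcal D\mid\mathrm{EXP})>\alpha$, then the $\leq^{\rm P}_{n^\alpha\text{-T}}$-hard languages for $\mathcal D$ have $-3^{\text{rd}}$-order $\mathrm p_2$-dimension 0.*

*Proof.* By Lemma 5.1, either hypothesis gives a $\beta\in(\alpha,1)$ and a language $C\in\mathcal D\cap\mathrm{EXP}$ outside $\mathrm{PRED}(2^{n^\beta})$. Every hard language lies in the upper span of $C$. $\square$

## 7 Degrees and Complete Sets

Reductions in both directions let us go beyond a constant number of queries in E. If a reduction from $C$ to $B$ depends mostly on a short prefix of $B$, the reverse reduction yields a polynomial with which to bet on $C$.

**Theorem 7.1.** *Let $\mathcal X$ be a class in which every language is $\leq^{\rm P}_{n^\alpha\text{-T}}$-reducible to every other, where $\alpha>0$.*

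1. *If $\alpha<1$, then $\dim^{(-3)}(\mathcal X\mid\mathrm{EXP})=0$.*
2. *If $\alpha<1/2$, then $\dim^{(-3)}(\mathcal X\mid\mathrm E)=0$.*

*Proof.* For part 1, choose $\beta\in(\alpha,1)$. If $\mathcal X\cap\mathrm{EXP}\subseteq\mathrm{PRED}(2^{n^\beta})$, then its dimension in order 2 is less than 1, which suffices. Otherwise $\mathcal X$ lies in the upper span of a language covered by Theorem 6.1(2).

For part 2, we may assume that $\alpha$ is rational. Fix a rational $\delta\in(0,1-2\alpha)$, and write
$$q=\lfloor n^\alpha\rfloor,\qquad L=2^{\lceil n/2\rceil},\qquad\tau=2^{\lceil n^\delta\rceil}.$$
Then $\tau^{2q^2+2}=2^{o(n)}$. If $\mathcal X\cap\mathrm E\subseteq\mathrm{FAIL}(L,2^{3n})$, Theorem 4.2 finishes the proof. Otherwise fix $C\in\mathcal X\cap\mathrm E$ outside this class, decidable in time $O(2^{an})$ for an integer $a\geq1$. It suffices to show that $\mathcal X\subseteq\mathrm{FAIL}(L,2^{(a+3)n})$.

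Let $B\in\mathcal X$. Let $T_i$ be the polynomials of a $q$-machine reducing $C$ to $B$, and let $G_j$ be those of a $q$-machine reducing $B$ to $C$. Let $S$ be the set of indices of the variables in $G_0,\ldots,G_{L-1}$, so $|S|\leq2^qL$. Put
$$I=\{i: |s_i|=n\}-S,\qquad m=|I|.$$
For large $n$, we have $2^{n-1}\leq m\leq2^n$, and every element of $I$ is at least $L$.

For $i<i'$ in $I$, obtain $K_{ii'}$ from $T_iT_{i'}$ by deleting all terms that contain a variable of index at least $L$. This averages over those variables. The value of $K_{ii'}$ at the assignment given by $u\in\{0,1\}^L$ is therefore $\langle T_i|_u,T_{i'}|_u\rangle\in[-1,1]$. Define
$$H_{ii'}=K_{ii'}(G_0,\ldots,G_{L-1}).$$
This polynomial has degree at most $2q^2$, takes values in $[-1,1]$, and uses only variables indexed by $S$. It satisfies $H_{ii'}(C)=K_{ii'}(B)$ and is computable in time $2^{O(q^2)}n^{O(1)}=2^{o(n)}$.

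Consider two tests. On inputs $(n,u)$ and $(n,v)$, respectively, they output $\tau$ together with
$$P=\sum_{i\in I}(-1)^{C[i]}\,T_i|_u\qquad\text{and}\qquad Q=\sum_{\substack{i,i'\in I\\ i<i'}}z_iz_{i'}\,H_{ii'}|_v.$$
The first runs in time $O(2^{(a+3)n})$. The second does not compute $C$ and runs in time $O(2^{3n})$. Both satisfy (b) for large $n$.

Take $u=B\upharpoonright L$ and $v=C\upharpoonright L$. Then
$$P(B)=m\qquad\text{and}\qquad\|P\|^2=m+2Q(C).$$
Since $I\cap S=\emptyset$, the summands of $Q$ are orthogonal. Each has norm at most 1, so $\|Q\|\leq m$. The language $C$ does not fail the second test, so for all large $n$,
$$|Q(C)|\leq(1+m)\tau^{2q^2+2}=2^{n+o(n)}.$$
It follows that $(1+\|P\|)\tau^q\leq2^{n/2+o(n)}<P(B)$. Thus $B$ fails the first test. $\square$

Theorem 7.1 gives the first two parts of Theorem 1.3. For the third part, we diagonalize against reductions using a prefix of the complete language, in the spirit of [5].

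**Theorem 7.2.** *For $\alpha\in(0,1)$, the $\leq^{\rm P}_{n^\alpha\text{-T}}$-complete languages for* E *have $-3^{\text{rd}}$-order* p*-dimension 0.*

*Proof.* Assume $\alpha$ is rational, and define $q,L,\tau$ as above, now with rational $\delta\in(0,1-\alpha)$. List the oracle machines with infinite repetition. Let $M_\nu$ be the $\nu^{\text{th}}$ one, cut off at $n^\nu+\nu$ steps and $q$ queries. Let $\nu(n)\leq\log n$ be the exponent of 2 in $n$.

We define a single test. On input $(n,u)$, it computes the polynomials $T_i$ of $M_{\nu(n)}$ for $|s_i|=n$. It chooses signs $r_i$ in order, so that $r_iT_i|_u$ has nonpositive inner product with the sum of the preceding signed polynomials. It outputs $P=\sum_ir_iT_i|_u$ and $\tau$. This takes time $O(2^{3n})$, and $\|P\|^2\leq2^n$.

Let $B$ be complete for E. Define $C$ at each length $n\geq1$ by $(-1)^{C[i]}=r_i$, using the signs computed from $u=B\upharpoonright L$. Since $B\in\mathrm E$, also $C\in\mathrm E$, so some $M_\nu$ reduces $C$ to $B$. For the infinitely many $n$ with $\nu(n)=\nu$, we have $P(B)=2^n$, whereas $(1+\|P\|)\tau^q\leq2^{n/2+o(n)}$. Condition (b) holds for these $n$ because $\nu$ is fixed. Hence $B\in\mathrm{FAIL}(L,2^{3n})$, and Theorem 4.2 applies. $\square$

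## 8 The Optimal Orders

To show that the orders for lower spans cannot be raised, we build infinitely many languages that hold the same data at different lengths. Related uses of padding appear in [3, 13].

Fix $\Delta$. There are martingales $d_0,d_1,\ldots$ with initial value 1 such that every $\Delta$-computable martingale is dominated by some $d_j$, and $d_j(w)$ is exactly computable from $(j,w)$ in time
$$(|w|+2)^{c2^j}\quad(\Delta=\mathrm p),\qquad 2^{(\log(|w|+4))^{c2^j}}\quad(\Delta=\mathrm p_2),$$
for a constant $c$. To obtain them, list all machines with infinite repetition and clock the $j^{\text{th}}$ by the displayed bound with $c=1$. Let $d_j$ follow its outputs on $w0,w1$ if these are nonnegative rationals with mean $d_j(w)$, and let $d_j$ keep its value otherwise. Lemma 3.1(1) gives the domination property. By increasing $c$, we may take $d_0$ to be any given exactly $\Delta$-computable martingale with initial value 1.

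For $n\geq4$, let $J(n)=\lfloor\log\log\log n\rfloor$, and let $n_j$ be least with $J(n_j)\geq j$. Put
$$\ell_j(n)=2^{\lceil n/2^j\rceil}\quad(\Delta=\mathrm p),\qquad\ell_j(n)=2^{\lceil n^{1/2^j}\rceil}\quad(\Delta=\mathrm p_2).$$
A *$j$-track* is a language whose characteristic sequence is divided into consecutive segments numbered $n_j,n_j+1,\ldots$, where segment $n$ has length $\ell_j(n)$. Stage $n$ of a construction supplies segment $n$ of the tracks with $j\leq J(n)$. Call a computation at stage $n$ *feasible* if it takes time $2^{O(n)}$ for $\Delta=\mathrm p$, or $2^{n^{O(1)}}$ for $\Delta=\mathrm p_2$. We use two facts.

- **(T1)** For $j\leq J(n)$, evaluating $d_j$ on a $j$-track through segment $n$ is feasible, with constants independent of $j$. Indeed, the prefix has length at most $n\ell_j(n)$, and $2^j\leq\log\log n$. The logarithm of the running time is at most $c2^j(n/2^j+\log n+2)=O(n)$ in the first case. In the second it is $\bigl(O(n^{1/2^j})\bigr)^{c2^j}=n^{O(1)}$.
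- **(T2)** Fix $j$. If the position of a string $x$ lies in segment $n$, then $|x|=O(n)$. Conversely, $n=O(|x|)$ for $\Delta=\mathrm p$, and $n=|x|^{O(1)}$ for $\Delta=\mathrm p_2$. We can convert between $x$ and its segment number and offset in polynomial time. In particular, feasible stages produce tracks in $R(\Delta)$.

**Theorem 8.1.** *Let $(\Delta,i)$ be $(\mathrm p,2)$ or $(\mathrm p_2,3)$. There is an $A\in R(\Delta)$ such that*
$$\dim^{(i)}(\mathrm{P_m}(A)\mid R(\Delta))=1\qquad\text{and}\qquad\mu(\mathrm P_{\rm m}^{-1}(A)\mid R(\Delta))\neq0.$$

*Proof.* For each $j$ we build two $j$-tracks, $B_j$ and $C_j$. At stage $n$ we choose a string $a_n$ of length $b(n)=\ell_{J(n)}(n)$. For all $j\leq J(n)$, segment $n$ of both tracks begins with $a_n$. The remaining positions are called *filler*.

Let $\tilde d_j(w)=2^{-f}d_j(w)$, where $f$ counts the filler positions among the first $|w|$ positions of a $j$-track. For the current prefixes $x_j$ of $B_j$ and $y_j$ of $C_j$, consider
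$$\Phi=\sum_{j\geq0}2^{-j}\bigl(d_j(x_j)+\tilde d_j(y_j)\bigr).$$
Initially $\Phi=4$. Append the bits of $a_n$ one at a time to all tracks with $j\leq J(n)$. The two possible new values of $\Phi$ average to its old value, so we can choose each bit without increasing $\Phi$. Next, choose each filler bit of $B_j$ so that $d_j$ does not increase. Set the filler bits of $C_j$ to 0. This does not increase $\tilde d_j$, since a martingale at most doubles in one step.

Thus $\Phi\leq4$ throughout. By (T1) and (T2), all tracks are in $R(\Delta)$. Let $A=C_0$.

Each bit of $C_j$ is either a filler zero or a copy of a bit of $A$ whose position is computable in polynomial time. Since $A$ has a nonmember, $C_j\leq^{\rm P}_{\rm m}A$. Similarly, all but finitely many nonfiller bits of $A$ are copied in $B_j$. Hence $A\leq^{\rm P}_{\rm m}B_j$ whenever $B_j\notin\{\emptyset,\{0,1\}^*\}$.

Let $d$ be any $\Delta$-computable martingale. Choose $j$ so that $d_j$ dominates $d$ and also succeeds on $\emptyset$ and $\{0,1\}^*$. On $B_j$ we have $d_j\leq2^{j+2}$. Therefore $B_j$ is in the upper span of $A$, and $d$ does not succeed on it. This proves the assertion about measure.

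If position $N$ of $C_j$ lies in segment $n>n_j$, then $N\leq2^{n+1}$, and at least $b(n-1)$ earlier positions are not filler. Hence
$$\log d_j(C_j\upharpoonright N)\leq N-b(n-1)+j+2.$$
For $\Delta=\mathrm p$, we have $\log b(n)\geq n/\log\log n$. For $\Delta=\mathrm p_2$, we have $\log\log b(n)\geq\log n/\log\log n$. In both cases $g_i(N,s)=o(b(n-1))$ for every $s<1$. Therefore $\log d(C_j\upharpoonright N)-N+g_i(N,s)\to-\infty$, which proves the assertion about dimension. $\square$

**Corollary 8.2.** *Let $\mathcal D\in\{\mathrm E,\mathrm{EXP}\}$. Let $r$ be* m *or $k$-*T *with $k\geq1$; if $\mathcal D=\mathrm{EXP}$, also allow $r=n^{o(1)}$-*T*. The statement*
$$(\forall A\in\mathcal D)\quad\dim^{(i)}(\mathrm P_r(A)\mid\mathcal D)=0\ \text{ or }\ \dim^{(j)}(\mathrm P_r^{-1}(A)\mid\mathcal D)=0$$
*holds for* E *exactly when $i\leq1$ and $j\leq-3$. It holds for* EXP *exactly when $i\leq2$ and $j\leq-3$.*

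*Proof.* Theorem 1.2 gives sufficiency, and Theorem 8.1 excludes larger $i$. By [7, Corollary 7.3], the $\leq^{\rm P}_{\rm m}$-complete languages for $\mathcal D$ have $-2^{\text{nd}}$-order dimension 1 in $\mathcal D$. Any one of them is therefore a counterexample when $j\geq-2$. $\square$

## 9 Limits on the Number of Queries

In Theorem 6.2(2), $\epsilon$ depends on $A$. Removing that dependence would prove a circuit lower bound, even if the lower span were taken under many-one reductions.

**Proposition 9.1.** *If $\mathrm{EXP}\subseteq\mathrm{P/poly}$, then for every $\epsilon>0$ there is an $A\in\mathrm{EXP}$ with*
$$\mathrm{P_m}(A)=\mathrm{EXP}\qquad\text{and}\qquad\dim^{(-3)}(\mathrm P^{-1}_{n^\epsilon\text{-tt}}(A)\mid\mathrm{EXP})=1.$$

*Proof.* Let $H$ be $\leq^{\rm P}_{\rm m}$-complete for EXP. Choose $k\geq1$ so that, at every length $n\geq2$, $H$ has a circuit with an $n^k$-bit description. Exhaustive search finds the first such description $c_n$ in time $2^{n^{O(1)}}$. Take an integer $K\geq\max(k,k/\epsilon)$, and let
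$$A=\{x0^{|x|^K-|x|}\mid x\in H\}.$$
Then $A$ is also complete. If, for every $n\geq2$, a language $B$ holds $c_n$ on the first $n^k$ strings of length $n^K$, then $A\leq^{\rm P}_{n^\epsilon\text{-tt}}B$.

Given an exactly $\mathrm p_2$-computable martingale $d$, choose all other bits of $B$ so that $d$ does not increase. Then $B\in\mathrm{EXP}$ and $\log d(B\upharpoonright N)\leq(\log N)^{O(1)}$. This bound is $o(N-g_{-3}(N,s))$ for every $s\in(0,1)$. Lemma 3.1(1) completes the proof. $\square$

In Theorem 6.2(1), the running time of the martingale depends on $k$. We show that this dependence is necessary under the following two hypotheses.

- **(H1)** There are a constant $k$ and maps $G_m:\{0,1\}^{2^m}\to\{0,1\}^{2^{2m}}$ with two properties. First, a uniform algorithm computes any specified bit of $G_m(y)$ in time $m^{O(1)}$ with at most $k$ queries to $y$. Second, for large $m$, no circuit of size $2^{m^2}$ distinguishes $G_m(y)$, for uniform $y$, from a uniform string with advantage greater than $2^{-m}$.
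- **(H2)** The acceptance probability of a circuit can be approximated within $\eta$ deterministically, in time polynomial in its size and $1/\eta$.

Hypothesis (H1) asks for a local generator of the kind suggested by Goldreich's construction [6], with quadratic stretch and quasipolynomial security. It also requires the wiring to be computable in time polylogarithmic in the seed length, which is stronger than the usual uniformity requirement. Hypothesis (H2) holds if some language in E requires circuits of size $2^{\Omega(n)}$ at all large lengths [11]. The use of generators to defeat martingales goes back to Regan, Sivakumar, and Cai [20].

**Theorem 9.2.** *Under* (H1) *and* (H2)*, there is an $A\in\mathrm E$ such that*
$$\mu(\mathrm{P_m}(A)\mid\mathrm E)\neq0\qquad\text{and}\qquad\mu(\mathrm P^{-1}_{\rm btt}(A)\mid\mathrm E)\neq0.$$

*Proof.* Ambos-Spies, Terwijn, and Zheng [3] proved that $\{A\in\mathrm E\mid\mu(\mathrm{P_m}(A)\mid\mathrm E)=0\}$ has p-measure 0. Use the setting of Section 8 with $\Delta=\mathrm p$, and let $d_0$ succeed on this class.

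We build one $j$-track $B_j$ for each $j$. For their current prefixes $x_j$, let $\Phi=\sum_j2^{-j}d_j(x_j)$. Initially $\Phi=2$. Before a sufficiently large fixed stage, extend each track without increasing its martingale.

At each later stage $n$, write $J=J(n)$. A seed $y\in\{0,1\}^{\ell_J(n)}$ determines strings $y_J,\ldots,y_0$ as follows. Set $y_J=y$, and let $y_j$ be the first $\ell_j(n)$ bits of the generator's output on $y_{j+1}$. This is possible because $\ell_j(n)\leq\ell_{j+1}(n)^2$. We will choose a seed and append $y_j$ to $B_j$. Define
$$\Psi(y)=\sum_{j\leq J}\min\{3,\,2^{-j}d_j(x_jy_j)\}+\sum_{j>J}2^{-j}.$$

Every generator used at this stage has parameter $m\geq n/\log\log n$, so its security bound exceeds $2^{O(n)}$. Replacing the generators one at a time by uniform strings shows that circuits of size $2^{O(n)}$ distinguish each $y_j$ from uniform with advantage at most $J2^{-n/\log\log n}$.

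By (T1), the $j^{\text{th}}$ term of the first sum is computable from $y_j$ by a circuit of size $2^{O(n)}$. It lies in $[0,3]$, and for uniform $y_j$ its expectation is at most $2^{-j}d_j(x_j)$. Applying the distinguishing bound to its threshold events gives, for large $n$,
$$\mathbb E_y\Psi(y)\leq\Phi+3J(J+1)2^{-n/\log\log n}\leq\Phi+\frac1{2n^2}.$$

Fix the bits of $y$ in order. At each step, use (H2) to estimate the two conditional expectations of $\Psi$ within $2^{-2n}$, and take the bit with the smaller estimate. There are at most $2^n$ steps, so the total increase is at most $2^{1-n}$. In time $2^{O(n)}$ we obtain a seed with $\Psi(y)\leq\Phi+n^{-2}$.

Since $2+\sum_{n\geq4}n^{-2}<3$, induction gives $\Psi(y)<3$. No term is then truncated, and $\Psi(y)$ is the new value of $\Phi$. Thus $d_j$ is bounded on $B_j$ for every $j$, and each $B_j$ is in E by (T2).

Let $A=B_0$. The choice of $d_0$ gives $\mu(\mathrm{P_m}(A)\mid\mathrm E)\neq0$. Apart from finitely many exceptions, each bit of $A$ can be computed in polynomial time from at most $k^j$ bits of $B_j$. Hence $\mathrm P^{-1}_{\rm btt}(A)\cap\mathrm E$ contains every $B_j$, and no p-computable martingale succeeds on all of them. $\square$

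An unconditional version of Theorem 9.2 would separate P from PSPACE. If these classes were equal, then measure in E would coincide with measure in ESPACE, where the small span theorem holds even for nonuniform Turing reductions [14].

## 10 Conclusion

The scaled small span theorem holds for $n^{o(1)}$ adaptive queries in EXP and for each fixed number of queries in E. Corollary 8.2 identifies all the orders in which it holds. These results, and those on degrees and complete sets, are unconditional.

We have not obtained the theorem for unrestricted Turing reductions, and the limits on query bounds in Section 9 are conditional. A narrower question also remains open: does Theorem 7.1(2) hold for $1/2\leq\alpha<1$? Our argument composes two reductions, which squares the degree, and so it stops at $\alpha=1/2$.
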